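\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{Unconditional uniqueness for the Maxwell--Dirac system\\ by charge flux estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
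\maketitle

\begin{abstract}
We prove unconditional uniqueness in the charge class for the Maxwell--Dirac system in two space dimensions.
For initial spinors in $L^2_{\loc}$ and initial fields in $H^{-1/2}_{\loc}$ there is, up to gauge, exactly one solution whose spinor and potential are locally square integrable in space-time.
In three dimensions we obtain unconditional uniqueness in $H^s$ for $s>1/4$, which was previously known for $s\geq 1/2$.
The proof compares a weak solution with a regular one through the flux of the charge of their difference.
The null structure enters as a pointwise inequality, and dispersive estimates are applied only to the regular solution.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about uniqueness of rough solutions of the Maxwell--Dirac system in $n=2$ or $3$ space dimensions:
\begin{align}
i(\partial_t+\alpha\cdot\nabla)\psi&=m\beta\psi+(A^0-\alpha\cdot\bA)\psi,\label{dirac}\\
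\Box A^\mu-\partial^\mu(\partial_\nu A^\nu)&=J^\mu(\psi):=\langle\alpha^\mu\psi,\psi\rangle,\label{maxwell}\\
(\psi,\bA,\bE)|_{t=0}&=(\psi_0,\ba_0,\bE_0).\label{ic}
\end{align}
Here $m\geq0$, the metric is $\mathrm{diag}(1,-1,\dots,-1)$, and $\Box=\partial_t^2-\Delta$.
The real potential $A=(A^0,\bA)$ defines the fields $\bE=-\nabla A^0-\partial_t\bA$ and $\bB=\curl\bA$.
The spinor $\psi$ takes values in $\C^2$ if $n=2$ and in $\C^4$ if $n=3$.
In terms of the Pauli matrices, $\alpha^0=1$ and
\[
\alpha^j=\sigma^j,\quad\beta=\sigma^3\quad(n=2),\qquad
\alpha^j=\begin{pmatrix}\sigma^j&0\\0&-\sigma^j\end{pmatrix},\quad
\beta=\begin{pmatrix}0&1\\1&0\end{pmatrix}\quad(n=3).
\]
The data are always assumed to satisfy
\begin{equation}\label{constraint}
\dv\bE_0=|\psi_0|^2,\qquad\dv\ba_0=0.
\end{equation}
The first condition is the Gauss law, and the second fixes the gauge of the data.

In three dimensions, the local theory was begun by Gross \cite{G66} and extended to $\psi_0\in H^s$, $s>1/2$, by Bournaveas \cite{B96}.
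D'Ancona, Foschi and Selberg \cite{DFS10} found the full null structure in the Lorenz gauge and proved local well-posedness for every $s>0$, the scaling exponent being $s=0$.
In two dimensions, D'Ancona and Selberg \cite{DS11} proved global well-posedness in the charge class $\psi_0\in L^2$.
Below $L^2$ the problem is ill-posed in both dimensions \cite{ST20}.

The solutions in \cite{DFS10,DS11} are unique in Fourier restriction spaces.
One would like to know that they are \emph{unconditionally} unique in the sense of Kato \cite{K95}, that is, unique among all solutions with the regularity of the data.
For $n=3$, Masmoudi and Nakanishi \cite{MN03} proved this in the energy space $s=1/2$.
To our knowledge, this exponent has not been lowered, and the charge class problem for $n=2$ has been open.
The corresponding two-dimensional question for the Dirac--Klein--Gordon system was studied by Pecher \cite{P10} and settled by Selberg and Tesfahun \cite{ST13}.
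For the Maxwell--Klein--Gordon system below the energy norm, see \cite{P17}.

We work in a class where nothing is assumed except what makes the products in the equations locally integrable.
A \emph{weak solution} on $[0,T_*)$ is a pair
\[
(\psi,A)\in L^2_{\loc}([0,T_*)\times\R^n)
\]
which solves \eqref{dirac}--\eqref{maxwell} in the sense of distributions and satisfies \eqref{ic}.
The traces in \eqref{ic} exist automatically; see Appendix~\ref{app}.
Two weak solutions are \emph{gauge equivalent} if
\[
\psi'=e^{i\chi}\psi,\qquad A'^\mu=A^\mu-\partial^\mu\chi
\]
for a real $\chi\in H^1_{\loc}([0,T_*)\times\R^n)$ with $\chi(0)=0$.
Our first result settles the two-dimensional problem.

\begin{thm}\label{thm:2d}
Let $n=2$, and let $\psi_0\in L^2_{\loc}$, $\ba_0\in H^{1/2}_{\loc}$, $\bE_0\in H^{-1/2}_{\loc}$ satisfy \eqref{constraint}.
There is a weak solution on $[0,\infty)$, in the Lorenz gauge, whose spinor belongs to $C([0,\infty);L^2_{\loc})$.
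Every weak solution with the same data, on any interval $[0,T_*)$, is gauge equivalent to it.
\end{thm}

In three dimensions we take the data of \cite{DFS10}:
\begin{equation}\label{data3}
\psi_0\in H^s,\qquad\bE_0,\bB_0\in H^{s-\frac12},\qquad\dv\bB_0=0,\qquad\ba_0=\curl(-\Delta)^{-1}\bB_0.
\end{equation}
Let $[0,T_0]$ be the existence interval of the solution constructed there (see Theorem~\ref{thm:DFS}).

\begin{thm}\label{thm:3d}
Let $n=3$ and $s>1/4$, and assume \eqref{constraint} and \eqref{data3}.
Let $(\psi,A)$ be a weak solution on $[0,T_*)$, $T_*\leq T_0$, such that
\begin{equation}\label{Lp}
\psi\in L^\infty(0,T_*;L^p)\qquad\text{for some $p\geq2$ with $p>\frac{3}{1+s}$}.
\end{equation}
Then $(\psi,A)$ is gauge equivalent to the solution of \cite{DFS10}.
Condition \eqref{Lp} holds if $\psi\in L^\infty(0,T_*;H^s)$.
If $s>1/2$, it holds for every weak solution.
\end{thm}

\begin{cor}\label{cor:coulomb}
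Let $n=3$, $s>1/4$ and $T_*>0$.
For given data there is at most one weak solution on $[0,T_*)$ in the Coulomb gauge $A^0=(-\Delta)^{-1}|\psi|^2$, $\bA=\curl(-\Delta)^{-1}\bB$ with
\[
(\psi,\bE,\bB)\in L^\infty\big(0,T_*;H^s\times H^{s-\frac12}\times H^{s-\frac12}\big).
\]
\end{cor}

\begin{rem}
(i) The regularity of the spinor in Theorem~\ref{thm:2d} is optimal, because the current is not defined below $L^2$.
In three dimensions we do not settle the range $0<s\leq1/4$.

(ii) The data in Theorem~\ref{thm:2d} include those of \cite{DS11}, for which existence is known.
We give an independent construction, since we need a particular estimate for the solution in one fixed gauge.

(iii) Gauge equivalent solutions have the same current.
Hence two of them are equal if both satisfy $\partial_\mu A^\mu=0$ and they have the same $A(0)$ and $\partial_tA(0)$.
When \eqref{maxwell} is written as $\Box A=J$, we always regard the Lorenz condition as part of the system.
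\end{rem}

We now explain the proof.
For a weak solution the quantity $A_\mu J^\mu(\psi)$ is not known to be integrable, so the Dirac equation cannot be paired with $\psi$.
However, Maxwell's equations imply $\partial_\mu J^\mu(\psi)=0$.
This bounds the flux of charge through every spacelike or null hypersurface.
We collect these bounds in a gauge invariant norm $Y$, using weights like the ghost weight of Alinhac \cite{A01}.
We then estimate the difference between $\psi$ and a regular solution $\phi$ in $Y$, as in the relative energy method (see, e.g., \cite{S06}).

The error terms contain two currents coupled by the fundamental solution of $\Box$.
The Fierz identity gives a pointwise version of the quadrilinear null structure of \cite{DFS10}.
It reduces all the error terms to positive quantities $W_r$, which measure the interaction at time separation $r$.
Fluxes through light cones, used in a similar way for the Vlasov--Maxwell system in \cite{GS98}, give $W_r^2\lesssim r^{2-n}$.
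The sum over dyadic $r$ therefore diverges logarithmically for $n=2$ and like a power for $n=3$.
Every error term contains $\phi$, so it is enough to gain a power of $r$ from that factor.
For $n=2$ we do this by approximating $\phi$ with free waves on time intervals of length $r^{1/2}$.
For $n=3$ we invert $\Box$ on products of plane waves, which amounts to a division by the null form of \cite{KM95}.

Flux estimates for superpositions of plane waves go back to the null frame spaces of Tataru \cite{T01}.
The quantity $d$ defined below and the plane wave estimate of Subsection~\ref{ss:plane} appear, with path norms in place of $Y$, in the work of Dong and Zhao on the cubic Dirac equation \cite[Section~2]{DZ26}.
Another physical space approach to spinorial null forms is given in \cite{L26}.

Section~\ref{sec:pre} contains the basic estimates and the choice of gauge.
The inequality for the relative charge is derived in Section~\ref{sec:setup}.
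It is applied to $n=2$ in Section~\ref{sec:2d} and to $n=3$ in Section~\ref{sec:3d}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

\begin{itemize}
\item We fix a finite $T<T_*$ and put $S=[0,T]\times\R^n$.
Points of $\R^{1+n}$ are written $z=(t,x)$.
Spinors given on a subset of $S$ are extended by zero.
Implicit constants may depend on $T$ and $m$.
\item For vectors in $\C^{1+n}$ we write $V\cdot V'=V^0V'^0-\sum_jV^jV'^j$ and $\partial\cdot V=\partial_\mu V^\mu$.
A real vector $V=(V^0,\mathbf V)$ is \emph{causal} if $V^0\geq|\mathbf V|$.
For $\omega\in\Sp^{n-1}$ we put $L_\omega=(1,\omega)$.
\item The product $\langle\cdot,\cdot\rangle$ is linear in its first argument.
We set
\[
J^\mu(f,g)=\langle\alpha^\mu f,g\rangle,\qquad J(f)=J(f,f),\qquad\alpha(V)=V^0-\alpha\cdot\mathbf V,
\]
so that $\langle\alpha(V)f,g\rangle=V\cdot J(f,g)$.
If $V$ is causal, then $0\leq\alpha(V)\leq2V^0$.
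The vector $J(f)$ is causal. Hence
\[
d(f,g):=\big(J(f)\cdot J(g)\big)^{1/2}\leq\sqrt2\,|f||g|
\]
is a seminorm in each argument, and $|J(f,g)\cdot J(v)|\leq d(f,v)d(g,v)$.
\item We write $\D=\partial_t+\alpha\cdot\nabla$ and $U(t)=e^{-t\alpha\cdot\nabla}$.
The inhomogeneous Littlewood--Paley projections in $x$ are $P_\lambda$, $\lambda=1,2,4,\dots$.
For $\lambda\geq2$ their symbols are supported in $\lambda/2\leq|\xi|\leq2\lambda$.
\item The forward fundamental solution of $\Box$ is the positive measure
\[
K=\frac{\one_{|x|<t}}{2\pi\sqrt{t^2-|x|^2}}\quad(n=2),\qquad K=\frac{\delta(t-|x|)}{4\pi|x|}\quad(n=3).
\]
The letter $r$ ranges over $2^{\mathbb Z}\cap(0,2T)$.
We put $K_r=\one_{r/2<t\leq r}K$, which has mass $O(r^2)$.
\end{itemize}

We use the Strichartz estimate \cite{KT98}
\begin{equation}\label{str}
\|e^{\pm it|\nabla|}P_\lambda f\|_{L^q_tL^p_x(S)}\lesssim\lambda^{\frac n2-\frac np-\frac1q}\|f\|_{L^2}
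\end{equation}
for $(n,q,p)=(2,5,\infty)$, $(3,8,\frac83)$ and $(3,\frac83,8)$.
The dual of the first case gives $\|P_\lambda(K*F)\|_{L^\infty L^2}\lesssim\lambda^{-1/5}\|F\|_{L^\infty L^1}$ for $F$ supported in $S$. Therefore
\begin{equation}\label{pot2}
\|K*F\|_{L^\infty L^2(S)}\lesssim\|F\|_{L^\infty L^1}\qquad(n=2).
\end{equation}

\subsection{The flux norm}

\begin{defn}
For a measurable spinor $u$ on $\R^{1+n}$, let
\[
\|u\|_Y^2=\sup_\Theta\int J^\mu(u)\partial_\mu\Theta\,dz,
\]
where $\Theta:\R^{1+n}\to[0,1]$ ranges over Lipschitz functions with $\partial_t\Theta\geq|\nabla\Theta|$.
Let $Y$ be the space of spinors supported in $S$ with finite norm.
Let $Y'$ be the space of spinors $F$ supported in $S$ such that
\[
\|F\|_{Y'}=\sup_{v\in Y,\ \|v\|_Y\leq1}\int|\langle F,v\rangle|\,dz<\infty.
\]
\end{defn}

The integrand defining $\|u\|_Y^2$ is a nonnegative Hermitian form in $u$.
The norm is translation invariant and does not increase when $u$ is multiplied by a scalar function of modulus at most one.
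If $\varphi$ is $1$-Lipschitz on $\R^n$ and $0\leq k\in L^1(\R)$, then
\begin{equation}\label{flux}
\int k(t-\varphi(x))\,(1,\nabla\varphi(x))\cdot J(u)\,dz\leq\|k\|_{L^1}\|u\|_Y^2.
\end{equation}
For bounded $k$, take $\Theta=\|k\|_{L^1}^{-1}\int_{-\infty}^{t-\varphi(x)}k$; the general case follows by monotone convergence.
The choice $\varphi=0$ gives $\|u\|_{L^\infty L^2}\leq\|u\|_Y$, and hence $\|F\|_{Y'}\leq\|F\|_{L^1L^2}$.

\begin{lem}\label{lem:flux}
Let $D=\{t_0<t<t_1,\ |x-x_0|<R-(t-t_0)\}$ and $u\in L^2_{\loc}(D)$.
If $\partial\cdot J(u)\in L^1(D)$, then
\[
\|\one_Du\|_Y^2\leq\operatorname*{ess\,lim\,sup}_{t\downarrow t_0}\|(\one_Du)(t)\|_{L^2}^2+\|\partial\cdot J(u)\|_{L^1(D)}.
\]
\end{lem}

\begin{proof}
Put $\delta=\min\{t_1-t,\,R-|x-x_0|-(t-t_0)\}$ and $\zeta=\min\{1,(j\delta-1)_+\}$.
Since $J=J(u)$ is causal, $J^\mu\partial_\mu\zeta\leq0$.
Let $\eta(t)$ equal $0$ before $t_0+\eps$, equal $1$ after $t_0+2\eps$, and be linear in between.
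Testing $\partial\cdot J$ with $\eta\zeta(1-\Theta)$ gives
\[
\int\eta\zeta J^\mu\partial_\mu\Theta\leq\int\eta'\zeta J^0+\|\partial\cdot J\|_{L^1(D)}.
\]
Now let $\eps\to0$ and $j\to\infty$.
\end{proof}

Applied to constant spinors, the lemma shows that bounded spinors with compact support in $S$ belong to $Y$.
Thus $Y'\subset L^1_{\loc}$.
Both $Y$ and $Y'$ are complete by Fatou's lemma.

\begin{lem}\label{lem:lin}
\textup{(i)} If the sets $\Omega_j$ are disjoint, then $\sum_j\|\one_{\Omega_j}F\|_{Y'}^2\leq\|F\|_{Y'}^2$.

\textup{(ii)} $L^2(S)$ is dense in $Y'$.

\textup{(iii)} Let $I=[t_0,t_1]\subset[0,T]$, $u_0\in L^2$ and $F\in Y'$.
The solution of $\D u=F$ on $I\times\R^n$ with $u(t_0)=u_0$ belongs to $C(I;L^2)\cap Y$, and
\[
\|u\|_Y\leq\|u_0\|_{L^2}+2\|\one_IF\|_{Y'},\qquad\partial\cdot J(u)=2\operatorname{Re}\langle F,u\rangle\quad(t_0<t<t_1).
\]
\end{lem}

\begin{proof}
(i) is dual to the inequality $\|\sum_j\one_{\Omega_j}v_j\|_Y^2\leq\sum_j\|v_j\|_Y^2$.

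(ii) Put $\Omega_k=\{|F(z)|+|z|>k\}$. It suffices to show that $\|\one_{\Omega_k}F\|_{Y'}\to0$.
Otherwise these norms all exceed some $c>0$.
By monotone convergence, for each $k$ there is $k'>k$ with $\|\one_{\Omega_k\setminus\Omega_{k'}}F\|_{Y'}>c$.
This produces infinitely many disjoint sets and contradicts (i).

(iii) For $F\in L^2$ the identity is standard.
Lemma~\ref{lem:flux} with $R\to\infty$ then shows that $\|u\|_Y$ is finite and that $\|u\|_Y^2\leq\|u_0\|_{L^2}^2+2\|\one_IF\|_{Y'}\|u\|_Y$.
The general case follows from (ii).
\end{proof}

We denote the Banach space of these solutions by $X(I)$, with norm
\[
\|u\|_{X(I)}=\|u(t_0)\|_{L^2}+\|\D u\|_{Y'}.
\]
Here $\D u$ is computed for $t_0<t<t_1$ and extended by zero.

\subsection{Interaction of two currents}

We define
\[
W_r(u,v)^2=\sum_\pm\iint d\big(u(z\pm h),v(z)\big)^2\,dz\,dK_r(h),\qquad[u]_r=\sup_{v\in Y,\ \|v\|_Y\leq1}W_r(u,v).
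\]
The quantity $W_r$ is symmetric and is a seminorm in each argument.
The seminorm $[\,\cdot\,]_r$ is invariant under spatial translations and under multiplication by unimodular scalar functions.

\begin{lem}\label{lem:fierz}
For any four spinors,
\begin{equation}\label{fierz}
|J(f,g)\cdot J(f',g')|\lesssim d(f,f')d(g,g')+d(f,g')d(g,f').
\end{equation}
Consequently, for $f,g,f',g'\in Y$,
\begin{equation}\label{quad}
\int\big|\big(K_r*J(f',g')\big)\cdot J(f,g)\big|\,dz\lesssim W_r(f,f')W_r(g,g')+W_r(f,g')W_r(g,f').
\end{equation}
\end{lem}

\begin{proof}
On $\C^2$ put $j^\mu(f,g)=\langle\sigma^\mu f,g\rangle$ for $0\leq\mu\leq3$, where $\sigma^0=1$.
The identity $\sum_{k=1}^3\sigma^k_{ab}\sigma^k_{cd}=2\delta_{ad}\delta_{bc}-\delta_{ab}\delta_{cd}$ gives the Fierz identity
\[
j(f,g)\cdot j(f',g')=2\det(f,f')\,\overline{\det(g,g')}.
\]
Let $n=3$. For $f=(f_+,f_-)\in\C^2\times\C^2$, put $f_1=f_+$ and $f_2=\sigma^2\overline{f_-}$.
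Since $\sigma^2\sigma^k\sigma^2=-(\sigma^k)^{T}$ for $k=1,2,3$, we have $J(f,g)=j(f_1,g_1)+j(g_2,f_2)$.
In particular,
\[
d(f,f')^2=2\sum_{k,l=1}^2|\det(f_k,f'_l)|^2.
\]
Expanding $J(f,g)\cdot J(f',g')$ gives four products of determinants, and each is bounded by one of the two terms in \eqref{fierz}.
For $n=2$, use the map $f\mapsto2^{-1/2}(f,\sigma^3f)$ from $\C^2$ to $\C^4$.
It preserves $J^0,J^1,J^2$ and gives $J^3=0$.
Finally, \eqref{quad} follows from \eqref{fierz} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{lem}\label{lem:cone}
Let $u,v$ be measurable spinors on $\R^{1+n}$, and put $N=\|u\|_{L^2}^2\|v\|_Y^2+\|u\|_Y^2\|v\|_{L^2}^2$.
For $0\leq k\in L^1(\R)$,
\begin{equation}\label{shell}
\iint k(t-t'-|x-x'|)\,d\big(u(z),v(z')\big)^2\,dz\,dz'\leq2\|k\|_{L^1}N.
\end{equation}
Moreover,
\begin{equation}\label{Wbasic}
W_r(u,v)^2\lesssim r^{2-n}N.
\end{equation}
\end{lem}

\begin{proof}
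Let $b,b'\in\R^n$ have length at most one, and let $\omega\in\Sp^{n-1}$. Then
\[
1-b\cdot b'=(1-b\cdot\omega)+(1-b'\cdot\omega)-(\omega-b)\cdot(\omega-b'),\qquad|\omega-b|^2\leq2(1-b\cdot\omega).
\]
Thus $1-b\cdot b'\leq2(1-b\cdot\omega)+2(1-b'\cdot\omega)$, and so
\[
d(f,g)^2\leq2|g|^2L_\omega\cdot J(f)+2|f|^2L_\omega\cdot J(g).
\]
Take $f=u(z)$, $g=v(z')$ and $\omega=(x-x')/|x-x'|$.
In the first term integrate in $z$, using \eqref{flux} with $\varphi(x)=|x-x'|$.
In the second integrate in $z'$, using $\varphi(x')=-|x-x'|$.
In both cases $\nabla\varphi=\omega$, and \eqref{shell} follows.

For $n=2$ we have $K_r\lesssim k(t-|x|)$ with $k(\sigma)=(r\sigma)^{-1/2}\one_{0<\sigma\leq r}$, which gives \eqref{Wbasic}.
For $n=3$ we have $K_r\lesssim r^{-1}\delta(t-|x|)$.
Apply \eqref{shell} with $k=\eps^{-1}\one_{(0,\eps)}$.
The resulting time averages of $J(u)$ converge almost everywhere as $\eps\to0$, so Fatou's lemma gives \eqref{Wbasic}.
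\end{proof}

\subsection{Plane waves}\label{ss:plane}

Let $\hat f\in L^2$ have compact support. As in \cite[Lemma~2.2]{DZ26}, we have
\begin{equation}\label{plane}
U(t)f(x)=\int_{\Sp^{n-1}}G_\omega(t-x\cdot\omega)\,d\omega,\qquad
G_\omega(\sigma)=\int_\R e^{-iq\sigma}\,\frac{1+\alpha\cdot\omega}{2}\hat f(q\omega)\frac{|q|^{n-1}dq}{(2\pi)^n}.
\end{equation}
Indeed, $(\alpha\cdot\omega)G_\omega=G_\omega$, so each plane wave is annihilated by $\D$.
At $t=0$ each frequency is counted twice, with complementary projections.
By Plancherel's theorem,
\begin{equation}\label{planenorm}
\int_{\Sp^{n-1}}\|G_\omega\|_{L^2(\R)}^2\,d\omega\lesssim\big\||\xi|^{\frac{n-1}2}\hat f\big\|_{L^2}^2.
\end{equation}
If $G\in L^2(\R)$ and $(\alpha\cdot\omega)G=G$, then $J(G)=|G|^2L_\omega$.
Hence \eqref{flux} gives
\begin{equation}\label{planeflux}
\big\|d\big(G(t-x\cdot\omega),v\big)\big\|_{L^2(\R^{1+n})}\leq\|G\|_{L^2(\R)}\|v\|_Y.
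\end{equation}

\subsection{Choice of gauge}

Let $a=(0,\ba)$, where
\[
\Box\ba=0,\qquad(\ba,\partial_t\ba)|_{t=0}=(\ba_0,-\bE_0).
\]
Under the hypotheses of either theorem, $a\in C([0,\infty);H^{1/2}_{\loc})$.
We shall reduce the system to
\begin{equation}\label{red}
\D\psi=-i\big(m\beta+\alpha(a+K*J(\psi))\big)\psi.
\end{equation}
Put $B_R=\{|x|<R\}$ and $D_R=\{0<t<T,\ |x|<R-t\}$.
For $F$ supported in $S$, the values of $K*F$ in $D_R$ depend only on $\one_{D_R}F$.

\begin{defn}
A \emph{reduced solution} in $D_R$ is a spinor $\psi\in Y$, vanishing outside $D_R$, with the following properties.
The right side of \eqref{red} is locally integrable in $D_R$.
Both \eqref{red} and $\partial\cdot J(\psi)=0$ hold in $D_R$.
Finally, $\|\psi(t)-\psi_0\|_{L^2(B_{R-t})}\to0$ as $t\downarrow0$ outside a null set.
\end{defn}

\begin{prop}\label{prop:gauge}
Let $(\psi,A)$ be a weak solution. Then
\begin{equation}\label{apriori}
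\|\one_{D_R}\psi\|_Y\leq\|\psi_0\|_{L^2(B_R)}.
\end{equation}
There is a real $\chi\in W^{1,1}_{\loc}([0,T_*)\times\R^n)$ with $\chi(0)=0$ and $A^\mu-\partial^\mu\chi=a^\mu+K*J^\mu(\psi)$.
For every $R$, the spinor $\one_{D_R}e^{i\chi}\psi$ is a reduced solution in $D_R$.
\end{prop}

\begin{proof}
Lemmas~\ref{lem:trace} and \ref{lem:flux} give \eqref{apriori} for every $T<T_*$.
By Lemma~\ref{lem:lorenz}, $\tilde A=a+K*J(\psi)$ solves \eqref{maxwell} with the same source and data as $A$.
The difference of their fields solves the vacuum Maxwell equations with zero data, so it vanishes.
Hence $A^\mu-\tilde A^\mu=\partial^\mu\chi$ for some $\chi\in W^{1,1}_{\loc}\subset C([0,T_*);L^1_{\loc})$.
Since $\nabla\chi(0)=0$, we may normalize $\chi(0)=0$.
The spinor $e^{i\chi}\psi$ has the same current and the same initial limit as $\psi$.

It remains to justify the chain rule.
Replace $\psi$ by $\one_{D_R}\psi$, put $V_r=K_r*J(\psi)$, and denote space-time mollification by a superscript $\eps$.
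On a compact subset of $D_R$ and for small $\eps$,
\begin{equation}\label{chain}
\D(e^{i\chi^\eps}\psi)=-ie^{i\chi^\eps}\Big(m\beta+\alpha(A-A^\eps+a^\eps)+\sum_r\alpha(V_r^\eps)\Big)\psi.
\end{equation}
The vector $V_r^\eps$ is causal, so $|\alpha(V_r^\eps)\psi|^2\leq2(V_r^\eps)^0\,V_r^\eps\cdot J(\psi)$.
Applying \eqref{Wbasic} to translates of $\psi$ gives $\int V_r^\eps\cdot J(\psi)\lesssim r^{-1}$.
Thus, for every measurable set $\Omega$,
\[
\|\alpha(V_r^\eps)\psi\|_{L^1(\Omega)}\lesssim r^{-1/2}\|V_r^\eps\|_{L^1(\Omega)}^{1/2}\lesssim r^{1/2}.
\]
The first bound shows uniform integrability in $\eps$.
By Vitali's theorem, $\alpha(V_r^\eps)\psi\to\alpha(V_r)\psi$ in $L^1(D_R)$.
The second bound allows us to sum in $r$.
The other terms in \eqref{chain} converge because $A,a,\psi\in L^2_{\loc}$.
\end{proof}

\section{Relative charge estimate: Setup}\label{sec:setup}

The following inequality is used in both dimensions.

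\begin{prop}\label{prop:rel}
Let $\psi$ be a reduced solution in $D=D_R$.
Let $\phi\in X([0,T])$ solve \eqref{red} in $D$, with $\phi(0)=\psi_0$ on $B_R$ and $K*J(\phi)\in L^\infty L^2(S)$.
Assume that
\begin{enumerate}
\item[\textup{(a)}] either $\alpha(a)\psi\in Y'$, or $a\in L^{8/3}L^8(S)$ and $\phi\in L^8L^{8/3}(S)$;
\item[\textup{(b)}] $\sum_rW_r(\psi,\psi)[\phi]_r<\infty$.
\end{enumerate}
Suppose that $\psi=\phi$ in $D\cap\{t<t_0\}$ for some $t_0\geq0$.
Then, for $\tau>0$, the spinor $w=\one_{D\cap\{t<t_0+\tau\}}(\psi-\phi)$ satisfies
\begin{equation}\label{rel}
\|w\|_Y^2\lesssim\sum_{r<2\tau}\Big\{W_r(w,w)\big([\phi]_r\|w\|_Y+W_r(\phi,\phi)\big)+[\phi]_r^2\|w\|_Y^2\Big\}.
\end{equation}
\end{prop}

\begin{proof}
\textbf{The mixed current.}
In this proof a superscript $\eps$ denotes mollification in $x$, with a nonnegative compactly supported kernel.
This operation does not increase $\|\cdot\|_Y$, $\|\cdot\|_{Y'}$ or $[\,\cdot\,]_r$.
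By Lemma~\ref{lem:lin}(ii), every $F\in Y'$ therefore satisfies
\begin{equation}\label{conv}
F^\eps\to F\ \text{ in }Y',\qquad\langle F,\phi^\eps\rangle\to\langle F,\phi\rangle\ \text{ in }L^1.
\end{equation}
The equation gives $\one_D\D\phi\in L^\infty L^1$.
So on each open set $\Omega\Subset D$, and for small $\eps$, the spinor $\phi^\eps$ is Lipschitz and
\[
\partial\cdot J(\psi,\phi^\eps)=\langle\D\psi,\phi^\eps\rangle+\langle\psi,(\D\phi)^\eps\rangle.
\]
The last term converges in $L^1$, since $\D\phi\in Y'$ and $\psi\in Y$.
In the first term on the right we insert \eqref{red}.
The mass term converges, and so does the term with $a$, by (a) together with \eqref{conv} or H\"older's inequality.
There remain the terms $F_r=\alpha(K_r*J(\psi))\psi$.
By \eqref{quad} and \eqref{Wbasic}, each $F_r$ belongs to $Y'$ and
\[
\|\langle F_r,\phi^\eps\rangle\|_{L^1}\lesssim W_r(\psi,\psi)[\phi]_r\|\psi\|_Y.
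\]
We can pass to the limit in the sum by \eqref{conv}, (b) and dominated convergence.
With $V=K*(J(\psi)-J(\phi))$, we obtain
\[
\partial\cdot J(\psi,\phi)=\langle\D\psi,\phi\rangle+\langle\psi,\D\phi\rangle=-iV\cdot J(\psi,\phi)\in L^1(D).
\]

\textbf{The current of the difference.}
The current $J(\psi)$ is conserved in $D$ by definition, and $J(\phi)$ is conserved by Lemma~\ref{lem:lin}(iii).
Since $V\cdot J(\phi)$ is real,
\[
\partial\cdot J(\psi-\phi)=-2\operatorname{Im}\big(V\cdot J(\psi-\phi,\phi)\big)\qquad\text{in }D.
\]
Lemma~\ref{lem:flux}, applied in $D\cap\{t<t_0+\tau\}$, now gives
\[
\|w\|_Y^2\leq2\sum_r\int\Big|\Big(K_r*\big(J(w)+J(w,\phi)+J(\phi,w)\big)\Big)\cdot J(w,\phi)\Big|\,dz.
\]
Every current here is supported in $t_0\leq t\leq t_0+\tau$, so only $r<2\tau$ contributes.
Estimate \eqref{rel} follows from \eqref{quad}.
\end{proof}

\section{Relative charge estimate: I. Two dimensions}\label{sec:2d}

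Throughout this section $n=2$. By \eqref{Wbasic},
\begin{equation}\label{W2}
W_r(u,v)\lesssim\|u\|_Y\|v\|_Y\qquad(u,v\in Y).
\end{equation}

\subsection{Removal of the logarithmic divergence}

\begin{prop}\label{prop:gain}
If $I\subset[0,T]$ and $u\in X(I)$, then $[u]_r\lesssim\min\{r^{1/8},|I|^{1/4}\}\|u\|_{X(I)}$.
\end{prop}

For the proof we introduce an interaction with a bounded kernel:
\[
C_r(u,v)=\frac1r\iint_{|t-t'|\leq r,\ |x-x'|\leq r}d\big(u(z),v(z')\big)^2\,dz\,dz'.
\]
Its square root is a seminorm in $u$, and
\begin{equation}\label{Ctriv}
C_r(u,v)\leq4\|u\|_{L^2}^2\|v\|_Y^2.
\end{equation}

\begin{lem}\label{lem:WC}
For $u,v\in Y$, we have $W_r(u,v)^2\lesssim\|u\|_Y\|v\|_YC_r(u,v)^{1/2}$.
\end{lem}

\begin{proof}
Put $\sigma=t-|x|$. For every $\eps>0$,
\[
K_r\lesssim(r\sigma)^{-1/2}\one_{0<\sigma<\eps^2r}+(\eps r)^{-1}\one_{|t|\leq r,\,|x|\leq r}.
\]
By \eqref{shell}, $W_r(u,v)^2\lesssim\eps\|u\|_Y^2\|v\|_Y^2+\eps^{-1}C_r(u,v)$. Optimize in $\eps$.
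\end{proof}

\begin{lem}\label{lem:free2}
For $f\in L^2$ and $v\in Y$, we have $C_r(U(t)f,v)\lesssim r\|f\|_{L^2}^2\|v\|_Y^2$.
\end{lem}

\begin{proof}
By density and Fatou's lemma, we may assume that $\hat f$ has compact support.
Choose a Schwartz function $\eta\geq0$ with $\eta\geq1$ on the unit disc and $\hat\eta$ supported in the unit disc.
Put
\[
\Psi=r^{-1}\one_{|t|\leq r}\,\eta(x/r),\qquad V=\Psi*J(v),\qquad g=U(t)f.
\]
Then $V$ is causal, its spatial frequencies are at most $1/r$, and $C_r(g,v)\leq\int V\cdot J(g)$.

Partition frequency space into squares $Q$ of side $1/r$, and write $f=\sum f_Q$ and $g=\sum g_Q$ accordingly.
The integral of $V\cdot J(g_Q,g_{Q'})$ vanishes unless $\operatorname{dist}(Q,Q')\leq1/r$.
Since $\alpha(V)\geq0$, the Cauchy--Schwarz inequality gives
\[
C_r(g,v)\lesssim\sum_Q\int V\cdot J(g_Q)\lesssim r^2\sum_Q\sup_h\big\|d\big(g_Q(\cdot+h),v\big)\big\|_{L^2}^2.
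\]
Let $\Lambda=r^{-1}+\operatorname{dist}(0,Q)$.
In the representation \eqref{plane} of $g_Q$, the direction $\omega$ is confined to a set of measure $O((\Lambda r)^{-1})$, and $|\xi|\lesssim\Lambda$ on $Q$.
By \eqref{planeflux} and \eqref{planenorm},
\[
\big\|d\big(g_Q(\cdot+h),v\big)\big\|_{L^2}\leq\|v\|_Y\int\|G_\omega\|_{L^2}\,d\omega\lesssim r^{-1/2}\|f_Q\|_{L^2}\|v\|_Y.
\]
Summing over $Q$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gain}]
The bound with $|I|^{1/4}$ follows from \eqref{Ctriv} and Lemma~\ref{lem:WC}.
For the other bound we approximate $u$ by piecewise free waves, as in the theory of $V^2$ spaces \cite{HHK09}.
Divide $I$ into $M=\lceil r^{-1/2}\rceil$ equal intervals $I_j$, with left endpoints $t_j$, and write
\[
u=\sum_j\one_{I_j}U(t-t_j)u(t_j)+u'.
\]
By Lemma~\ref{lem:lin}(iii) and (i),
\[
\|u'\|_{L^2}^2\leq\frac{4|I|}{M}\sum_j\|\one_{I_j}\D u\|_{Y'}^2\lesssim M^{-1}\|u\|_{X(I)}^2.
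\]
Lemma~\ref{lem:free2} and \eqref{Ctriv} therefore give
\[
C_r(u,v)\lesssim(Mr+M^{-1})\|u\|_{X(I)}^2\|v\|_Y^2\lesssim r^{1/2}\|u\|_{X(I)}^2\|v\|_Y^2.
\]
Now apply Lemma~\ref{lem:WC}.
\end{proof}

\subsection{Estimate of the free potential}

\begin{lem}\label{lem:a}
For each $R$ there is a constant $C_R$, depending also on $T$ and the data, such that
\[
\|\one_{I\times B_R}\alpha(a)u\|_{Y'}\leq C_R|I|^{1/2}\|u\|_Y\qquad(I\subset[0,T],\ u\in Y).
\]
\end{lem}

\begin{proof}
Let $B'=B_{R+T+1}$, and define the Coulomb field
\[
\bE^c=\frac{x}{2\pi|x|^2}*\big(\one_{B'}|\psi_0|^2\big)\in L^{4/3}_{\loc}\subset H^{-1/2}_{\loc}.
\]
Both $\ba_0$ and $\bE^c-\bE_0$ are divergence free in $B'$.
On $B_{R+T}$ they are therefore equal to $\nabla^\perp\Phi_0$ and $\nabla^\perp\Phi_1$, for some $\Phi_0\in H^{3/2}(\R^2)$ and $\Phi_1\in H^{1/2}(\R^2)$.
Let $\Phi$ be the free wave with data $(\Phi_0,\Phi_1)$.
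By finite speed of propagation,
\[
\ba(t)=\nabla^\perp\Phi(t)-K(t)*_x\bE^c\qquad\text{on }[0,T]\times B_R.
\]

The field $K(t)*_x\frac{x}{2\pi|x|^2}$ is radial and has divergence $K(t)$. Its length is thus
\[
\frac{t-(t^2-|x|^2)_+^{1/2}}{2\pi|x|}\leq\frac1{2\pi}.
\]
Hence $K(t)*_x\bE^c$ is bounded, and its contribution is estimated in $L^1L^2$.

For the other term, signed polar coordinates give
\begin{gather*}
\nabla^\perp\Phi=\int_{\Sp^1}\omega^\perp b_\omega(t-x\cdot\omega)\,d\omega,\qquad
b_\omega(\sigma)=\frac1{8\pi^2}\int_\R e^{-iq\sigma}\big(iq\hat\Phi_0(q\omega)-\hat\Phi_1(q\omega)\big)|q|\,dq,\\
\|b\|_{L^2(\Sp^1\times\R)}\lesssim\|\Phi_0\|_{H^{3/2}}+\|\Phi_1\|_{H^{1/2}}.
\end{gather*}
This holds first for smooth data and then by density.
Let $\Pi$ be the orthogonal projection $\frac12\alpha(L_\omega)$.
Since $\alpha\cdot\omega^\perp$ anticommutes with $\alpha\cdot\omega$, we have $\alpha\cdot\omega^\perp=(\alpha\cdot\omega^\perp)\Pi+\Pi(\alpha\cdot\omega^\perp)$. Hence
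\[
|\langle(\alpha\cdot\omega^\perp)u,v\rangle|\leq\big(L_\omega\cdot J(u)\big)^{1/2}|v|+|u|\big(L_\omega\cdot J(v)\big)^{1/2}.
\]
By \eqref{flux} and the Cauchy--Schwarz inequality,
\[
\int_{I\times\R^2}|b_\omega(t-x\cdot\omega)|\,|\langle(\alpha\cdot\omega^\perp)u,v\rangle|\,dz\leq2|I|^{1/2}\|b_\omega\|_{L^2}\|u\|_Y\|v\|_Y.
\]
Integration in $\omega$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:2d}}

\textbf{Construction of a regular solution.}
Fix $R$ and $T$.
We solve \eqref{red} on $S$ with $a$ replaced by $\one_{B_R}a$ and with datum $\one_{B_R}\psi_0$.
For $u\in X(I)$ and $f,g\in Y$, estimates \eqref{quad} and \eqref{W2} and Proposition~\ref{prop:gain} give
\begin{equation}\label{tri}
\|\alpha(K*J(f,g))u\|_{Y'}\lesssim\sum_r[u]_r\|f\|_Y\|g\|_Y\lesssim|I|^{1/8}\|u\|_{X(I)}\|f\|_Y\|g\|_Y.
\end{equation}
Suppose that a solution $\phi\in X([0,t_0])$ has been constructed; we start with $t_0=0$.
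Its current is conserved by Lemma~\ref{lem:lin}(iii).
By Lemma~\ref{lem:flux}, both $\|\phi\|_Y$ and $\|\phi(t_0)\|_{L^2}$ are at most $c_0=\|\psi_0\|_{L^2(B_R)}$.
On $I=[t_0,t_0+\tau]\cap[0,T]$ we must solve
\[
\D u=-i\Big(m\beta+\alpha\big(\one_{B_R}a+K*J(\phi)+K*J(u)\big)\Big)u,\qquad u(t_0)=\phi(t_0).
\]
By \eqref{tri} and Lemma~\ref{lem:a}, the right side is a Lipschitz map from the ball of radius $2c_0$ in $X(I)$ to $Y'$.
It vanishes at $u=0$, and its Lipschitz constant is $O(\tau^{1/8})$ uniformly in $t_0$.
The contraction principle applies with a step $\tau$ independent of $t_0$.
After finitely many steps we obtain $\phi_R\in X([0,T])$, and $\one_{D_R}\phi_R$ is a reduced solution in $D_R$.

\medskip\noindent
\textbf{Uniqueness in a cone.}
Let $\psi$ be any reduced solution in $D_R$. We apply Proposition~\ref{prop:rel} with $\phi=\phi_R$.
The condition on $K*J(\phi)$ follows from \eqref{pot2}, and (a) follows from Lemma~\ref{lem:a}.
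Condition (b) follows from \eqref{W2} and the bound $[\phi]_r\lesssim r^{1/8}$.
The same two bounds turn \eqref{rel} into
\[
\|w\|_Y^2\leq C\tau^{1/8}\|w\|_Y^2,
\]
where $C$ depends on $\|\psi\|_Y$ and $\|\phi\|_{X([0,T])}$ but not on $t_0$.
So $w=0$ for small $\tau$.
Starting at $t_0=0$ and repeating, we find that $\psi=\phi_R$ in $D_R$.

\medskip\noindent
\textbf{Conclusion.}
By this uniqueness, the solutions obtained for different $R$ and $T$ agree on their common cones.
They define a solution $\phi\in C([0,\infty);L^2_{\loc})$ of \eqref{red} with conserved current.
By \eqref{pot2} and Lemma~\ref{lem:lorenz}, the pair $(\phi,A')$ with $A'=a+K*J(\phi)$ is a weak solution in the Lorenz gauge.
If $(\psi,A)$ is any weak solution, Proposition~\ref{prop:gauge} and uniqueness in cones give $e^{i\chi}\psi=\phi$.
Then $\partial^\mu\chi=A^\mu-A'^\mu\in L^2_{\loc}$, so $\chi\in H^1_{\loc}$. \qed

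\section{Relative charge estimate: II. Three dimensions}\label{sec:3d}

Throughout this section $n=3$.

\subsection{Estimate for free waves}

\begin{lem}\label{lem:free3}
For $f\in L^2$ and dyadic $\lambda\geq1$,
\[
[U(t)P_\lambda f]_r\lesssim\min\{\lambda r,1\}(\log2\lambda)^{1/2}\|f\|_{L^2}.
\]
\end{lem}

\begin{proof}
Represent $g=U(t)P_\lambda f$ by \eqref{plane}, and let $\|v\|_Y\leq1$.
By \eqref{planenorm} and \eqref{planeflux}, we have $\|d(g(\cdot+h),v)\|_{L^2}\lesssim\lambda\|f\|_{L^2}$ for all $h$.
Since $K_r$ has mass $O(r^2)$, it follows that $[g]_r\lesssim\lambda r\|f\|_{L^2}$.

It remains to prove $W_r(g,v)^2\lesssim\log(2\lambda)\|f\|_{L^2}^2$ for $\lambda\geq2$.
By the triangle inequality, we may restrict the integral defining $G_\omega$ to one sign of $q$.
By positivity,
\[
W_r(g,v)^2\lesssim\sum_\pm\int V_\pm\cdot J(v)\,dz,\qquad V_\pm(z)=\int J(g)(z\pm h)\,e^{-h^0}dK(h).
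\]
The operator $J(g)\mapsto V_\pm$ has the symbol $(|\xi|^2+(1\mp i\tau)^2)^{-1}$.
The current of two plane waves with parameters $(q,\omega)$ and $(q',\omega')$ has frequency $\tau=q'-q$, $\xi=q\omega-q'\omega'$.
Put $\theta=|\omega-\omega'|$, so that $|\xi|^2-\tau^2=qq'\theta^2$.
Since $qq'>0$, the symbol becomes
\begin{equation}\label{symbol}
\frac1{1+qq'\theta^2\pm2i(q-q')}=\int_0^\infty e^{-y\theta^2}\,\frac{e^{-y/(qq')}}{qq'}\,e^{\pm2iy/q}\,e^{\mp2iy/q'}\,dy.
\end{equation}

We separate $q$ and $q'$ in the middle factor by a Fourier series, as in \cite[Section~5]{H12} and \cite[Section~2.4]{K25}.
Regard $\lambda^2(qq')^{-1}e^{-y/(qq')}$ as a function of $(|q|/\lambda,|q'|/\lambda)\in[\frac12,2]^2$.
Multiply it by a cutoff equal to one on this square and supported in $(\frac14,4)^2$, and extend it periodically.
The result has $C^2$ norm $O(e^{-y/(20\lambda^2)})$.
Its Fourier coefficients satisfy the same bound in $\ell^1(\mathbb Z^2)$.
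Thus \eqref{symbol} is a superposition of products $e_1(q)\overline{e_2(q')}$ with $|e_1|=|e_2|=1$, and the total weight is
\[
\lesssim\lambda^{-2}\int_0^\infty e^{-y\theta^2-y/(20\lambda^2)}\,dy\lesssim\frac1{1+\lambda^2\theta^2}.
\]

The multipliers $e_1$ and $e_2$ preserve the $L^2$ norms of $G_\omega$ and $G_{\omega'}$, and also the eigenspaces in which they take values.
We apply $|J(f_1,f_2)\cdot J(v)|\leq d(f_1,v)d(f_2,v)$ and \eqref{planeflux} to each term of the superposition. This gives
\[
\int V_\pm\cdot J(v)\,dz\lesssim\iint_{\Sp^2\times\Sp^2}\frac{\|G_\omega\|_{L^2}\|G_{\omega'}\|_{L^2}}{1+\lambda^2|\omega-\omega'|^2}\,d\omega\,d\omega'
\lesssim\frac{\log2\lambda}{\lambda^2}\int_{\Sp^2}\|G_\omega\|_{L^2}^2\,d\omega,
\]
where the last step is Schur's test.
The changes in the order of integration are justified because $\widehat{P_\lambda f}\in L^1$.
We conclude by \eqref{planenorm}.
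\end{proof}

\subsection{Estimates for the regular solution}

Let $\Pi_\pm$ be the multipliers with symbols $\frac12(1\pm\alpha\cdot\xi/|\xi|)$.
Let $X^{s,b}_\pm$ be the space with norm $\|\langle\xi\rangle^s\langle\tau\pm|\xi|\rangle^b\tilde u\|_{L^2}$, where $\tilde u$ is the space-time Fourier transform.
We quote the following result, after a unitary change of the Dirac matrices.

\begin{thm}[{\cite[Theorem~1.1]{DFS10}}]\label{thm:DFS}
Let $s>0$, and assume \eqref{constraint} and \eqref{data3}.
There exist $T_0>0$, $b>1/2$ and a solution $\phi\in C([0,T_0];H^s)$ of \eqref{red} with $\phi(0)=\psi_0$, such that $\Pi_\pm\phi$ is the restriction of an element of $X_\pm^{s,b}$.
\end{thm}

From now on $s>1/4$, and $\phi$ is this solution restricted to $S$. Constants may depend on $\phi$.
Since $H^{1/4}\subset L^{12/5}$ and $L^{6/5}\subset H^{-1}$, the map $(f,g)\mapsto K*J(f,g)$ is continuous from $L^\infty H^s\times L^\infty H^s$ to $L^\infty L^2(S)$.
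In particular, the cubic term in \cite{DFS10}, which is defined by continuity from smooth functions, is the pointwise product.

\begin{lem}\label{lem:phi}
Let $\frac14<\kappa<\min\{s,1\}$ and $\kappa'=\min\{2\kappa,\frac34\}$. Then
\[
[\phi]_r\lesssim r^\kappa,\qquad W_r(\phi,\phi)\lesssim r^{\kappa'}.
\]
Moreover, $a\in L^{8/3}L^8(S)$, $\phi\in L^8L^{8/3}(S)\cap X([0,T])$, and $\partial\cdot J(\phi)=0$ for $0<t<T$.
\end{lem}

\begin{proof}
Since $b>1/2$, we can write $\phi(t)=\int e^{it\nu}U(t)f_\nu\,d\nu$ on $S$, with $\int\|f_\nu\|_{H^s}\,d\nu<\infty$.
Minkowski's inequality and Lemmas~\ref{lem:lin}(iii) and \ref{lem:free3} give
\[
\|P_\lambda\phi\|_Y\lesssim\lambda^{-\kappa},\qquad[P_\lambda\phi]_r\lesssim\min\{\lambda r,1\}\lambda^{-\kappa}.
\]
Summing in $\lambda$ gives the first estimate. By the symmetry of $W_r$,
\[
W_r(\phi,\phi)\leq2\sum_{\lambda\leq\lambda'}[P_\lambda\phi]_r\|P_{\lambda'}\phi\|_Y\lesssim\sum_\lambda\min\{\lambda r,1\}\lambda^{-2\kappa}\lesssim r^{\kappa'}.
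\]
The two Lebesgue space bounds follow from \eqref{str}, because $s>\frac14$ and $s+\frac12>\frac34$.
For $P_1a$ we use instead $\dot H^1\subset L^6$ and Bernstein's inequality.
Thus $(m\beta+\alpha(a))\phi\in L^2(S)\subset Y'$.
By \eqref{quad},
\[
\|\alpha(K*J(\phi))\phi\|_{Y'}\lesssim\sum_rW_r(\phi,\phi)[\phi]_r<\infty.
\]
So $\phi\in X([0,T])$, and its current is conserved by Lemma~\ref{lem:lin}(iii).
\end{proof}

By Lemma~\ref{lem:lorenz}, the pair $(\phi,a+K*J(\phi))$ is a weak solution in our sense.

\subsection{Proof of Theorem~\ref{thm:3d}}

Choose $\kappa$ in Lemma~\ref{lem:phi} so that also $\kappa>\frac3p-1$, which is possible by \eqref{Lp}.
Put $\gamma=\min\{\frac32-\frac3p,\kappa\}$. Then
\begin{equation}\label{exponents}
\gamma\geq0,\qquad\gamma+\kappa>\tfrac12,\qquad\kappa'>\tfrac12.
\end{equation}
Replace $\psi$ by the spinor $e^{i\chi}\psi$ of Proposition~\ref{prop:gauge}, restricted to $S$.
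This changes neither its current nor its $L^p$ norm.

Let $Q$ be a space-time cube of side $3r$.
Up to a null set, $Q\cap S$ lies in a truncated cone in $S$ whose base has radius $O(r)$.
Both currents are conserved, $\psi\in L^\infty L^p$, and $\phi\in L^\infty L^{6/(3-2\kappa)}$.
Lemma~\ref{lem:flux} and H\"older's inequality therefore give
\begin{equation}\label{morrey}
\|\one_Q\psi\|_Y+\|\one_Q\phi\|_Y\lesssim r^\gamma.
\end{equation}
The cubes of side $3r$ centred on $r\mathbb Z^4$ have bounded overlap.
Any two points whose difference lies in $\pm\operatorname{supp}K_r$ belong to a common cube of this family.
Hence, by \eqref{Wbasic}, every $u\in Y$ satisfies
\begin{equation}\label{Wlocal}
W_r(u,u)^2\leq\sum_QW_r(\one_Qu,\one_Qu)^2\lesssim\frac1r\sum_Q\|\one_Qu\|_{L^2}^2\|\one_Qu\|_Y^2\lesssim\frac1r\|u\|_Y^2\sup_Q\|\one_Qu\|_Y^2.
\end{equation}
In particular $W_r(\psi,\psi)[\phi]_r\lesssim r^{\gamma+\kappa-1/2}$, which is summable.
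Together with Lemma~\ref{lem:phi}, this shows that Proposition~\ref{prop:rel} applies in every cone $D_R$.

For the spinor $w$ of that proposition, \eqref{morrey} and \eqref{Wlocal} give
\[
W_r(w,w)\lesssim r^{-1/2}\|w\|_Y\min\{r^\gamma,\|w\|_Y\}.
\]
We use the first entry of the minimum in the first term of \eqref{rel}, and the second entry in the second term. The result is
\[
\|w\|_Y^2\lesssim\|w\|_Y^2\sum_{r<2\tau}\big(r^{\gamma+\kappa-\frac12}+r^{\kappa'-\frac12}+r^{2\kappa}\big),
\]
uniformly in $t_0$.
By \eqref{exponents}, the sum tends to zero with $\tau$. So $w=0$ for small $\tau$.
Repeating this step and letting $R\to\infty$ and $T\to T_*$, we obtain $\psi=\phi$.
As in two dimensions, $\chi\in H^1_{\loc}$ because both potentials belong to $L^2_{\loc}$.

It remains to check the last two assertions of the theorem.
If $s>1/2$, we may take $p=2$, and \eqref{Lp} follows from \eqref{apriori}.
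If $1/4<s\leq1/2$, then $H^s\subset L^p$ with $p=6/(3-2s)$, and this exponent exceeds $3/(1+s)$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:coulomb}]
By Lemma~\ref{lem:trace}, the triple $(\psi,\bE,\bB)$ is weakly continuous in the stated space.
Thus $\psi$ is strongly continuous in $L^2_{\loc}$.
It follows that \eqref{constraint} and \eqref{data3} hold at every time.
If two solutions agree at a time $t_0$, Theorem~\ref{thm:3d} makes them gauge equivalent for a short time after $t_0$.
They then have the same $|\psi|$ and $\bB$, and hence the same Coulomb potential.
So the gauge function vanishes.
Since the set of times at which the solutions agree is closed, they agree on $[0,T_*)$.
\end{proof}

\appendix
\section{Initial values of weak solutions}\label{app}

\begin{lem}\label{lem:trace}
Let $(\psi,A)\in L^2_{\loc}([0,T_*)\times\R^n)$ solve \eqref{dirac}--\eqref{maxwell} in $(0,T_*)\times\R^n$.
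Then $\partial\cdot J(\psi)=0$, and $\psi$, $\bE$, $\bA$ have representatives in $C([0,T_*);\mathcal D'(\R^n))$.
If $\psi(0)=\psi_0\in L^2_{\loc}$ and $\dv\bE(0)=|\psi_0|^2$, then $\psi(t)\to\psi_0$ in $L^2_{\loc}$ as $t\downarrow0$ outside a null set.
\end{lem}

\begin{proof}
The divergence of the left side of \eqref{maxwell} vanishes identically.
Writing $J=(|\psi|^2,\mathbf J)$, we have
\[
\dv\bE=|\psi|^2,\qquad\partial_t\bE=\nabla\dv\bA-\Delta\bA-\mathbf J,\qquad\partial_t\bA=-\bE-\nabla A^0.
\]
After pairing with a test function in $x$, both $\partial_t\psi$ and $\partial_t\bE$ belong to $L^1_{\loc}([0,T_*))$.
This gives the continuity of $\psi$ and $\bE$, and then that of $\bA$.
For real $\eta\in C_c^\infty(\R^n)$ and almost every $t$, we have $\|\eta\psi(t)\|_{L^2}^2=\langle\dv\bE(t),\eta^2\rangle$.
The right side tends to $\|\eta\psi_0\|_{L^2}^2$.
Together with convergence in $\mathcal D'$, this gives $\eta\psi(t)\to\eta\psi_0$ in $L^2$.
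\end{proof}

\begin{lem}\label{lem:lorenz}
Let $J\in L^\infty_{\loc}([0,T_*);L^1_{\loc})$ be extended by zero to $t<0$.
Suppose that $\partial\cdot J=0$ for $t>0$, and that $J^0(t)\to|\psi_0|^2$ in $\mathcal D'$ as $t\downarrow0$ outside a null set.
Then $\tilde A=a+K*J$ satisfies $\Box\tilde A=J$ and $\partial\cdot\tilde A=0$, and $(\tilde\bA,\tilde\bE)(0)=(\ba_0,\bE_0)$.
\end{lem}

\begin{proof}
We have $\tilde A\in C^1([0,T_*);\mathcal D')$, and only the gauge condition needs proof.
The distribution $\Gamma=\partial\cdot\tilde A$ satisfies $\Box\Gamma=0$ for $t>0$ and $\Gamma(0)=\dv\ba_0=0$.
Moreover, $\partial_t\Gamma=J^0-\dv\tilde\bE$, which tends to zero at $t=0$ by \eqref{constraint}.
Hence $\Gamma=0$.
\end{proof}

\end{document}
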